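\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\und}{\mathord{?}}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}
\newcommand{\Coin}{\textnormal{\textsc{Coin}}}

\title{Approximating the hard-sphere partition function\\ via a game on a Poisson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hard-sphere model describes a gas of non-overlapping balls. Friedrich, G\"obel, Krejca and Pappik proved that, for fugacity $\lambda\le(1-\delta)\e/2^d$, its partition function on a cube $\V\subset\R^d$ has a randomized $\varepsilon$-approximation running in time polynomial in $|\V|^{1/\delta^2}$ and $1/\varepsilon$. We give a short, self-contained proof that uses no Markov chain, no reduction to the hard-core model, and no samples from the Gibbs distribution.

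We read an integral recursion of Michelen and Perkins as the rule of a two-player game on a random tree. The number of winning first moves is then a Poisson variable whose mean is the logarithm of the partition function. Although the tree can grow exponentially, a breadth-first search that discards decided positions evaluates a move exactly in constant expected time. The resulting algorithm takes $\widetilde{\mathrm O}(\e^{12/\delta}|\V|^2\varepsilon^{-2})$ bit operations.
\end{abstract}

\section{Introduction}

The hard-sphere model is a classical model of a gas whose particles interact only by excluding each other. We consider its grand-canonical version in a cube $\V=[0,\ell)^d$, where $\ell\ge1$ and the dimension $d$ is fixed. The particles are balls of volume $1$, and we denote their radius by $r$. Their centers form a Poisson process of intensity $\lambda$, the \emph{fugacity}, conditioned on being \emph{valid}: all pairwise distances must be at least $2r$. With $D$ denoting the indicator of validity, the \emph{partition function} of a Borel set $U\subseteq\V$ is
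\[
 Z(U)=1+\sum_{k\ge1}\frac{\lambda^k}{k!}\int_{U^k}D\bigl(x^{(1)},\dots,x^{(k)}\bigr)\dx^{(1)}\cdots\dx^{(k)} .
\]
A \emph{randomized $\varepsilon$-approximation} of $Z(\V)$ is a random number that lies between $(1-\varepsilon)Z(\V)$ and $(1+\varepsilon)Z(\V)$ with probability at least $3/4$.

Michelen and Perkins~\cite{MP-analytic} showed that the model has no phase transition for $\lambda<\e/2^d$. Friedrich, G\"obel, Krejca and Pappik~\cite{FGKP} then gave an efficient approximation in the same regime, in a discrete model of computation. We give a new proof of their main theorem, which is the first assertion below.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\V=[0,\ell)^d$, let $\delta,\varepsilon\in(0,1]$, and suppose that
\[
 \lambda\le(1-\delta)\frac{\e}{2^d}.
\]
Then a randomized $\varepsilon$-approximation of $Z(\V)$ can be computed in time polynomial in $|\V|^{1/\delta^2}$ and $1/\varepsilon$. Moreover, $\widetilde{\mathrm O}(\e^{12/\delta}|\V|^2\varepsilon^{-2})$ bit operations and fair random bits suffice.
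\end{restatable}

The proof in~\cite{FGKP} passes to a hard-core model on an exponentially large graph and analyzes two Markov chains on it, using the spectral expansion of simplicial complexes. Later reductions~\cite{FGKKP-grid,FGKKP-random} produce graphs of polynomial size and leave the remaining work to rapid-mixing theorems for the hard-core model.

Other approaches stay in the continuum. Michelen and Perkins~\cite{MP-ssm} start from a contracting recursion. They deduce strong spatial mixing, then rapid mixing of block dynamics, and then an approximation that uses $\widetilde{\mathrm O}(|\V|^3\varepsilon^{-2})$ block updates for fixed $\lambda$. Further samplers appear in~\cite{AGPP,KVZ}. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS} reach much larger fugacities, starting from the spectral gap for birth--death dynamics of Kondratiev, Kuna and Ohlerich~\cite{KKO}.

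Each of these routes to Theorem~\ref{thm:main} constructs a sampler for a Gibbs distribution and then reduces counting to sampling. Our proof needs neither step. It keeps only the starting point of~\cite{MP-ssm}, namely the recursion and its contraction, and proves both in a few lines. All later stages are replaced by one induction (Lemma~\ref{lem:width}) and Chebyshev's inequality. Beyond elementary analysis and probability, we use only textbook properties of Poisson processes.

\subsection{Recursion and Poisson trees}

Let $B(x)$ be the open ball of radius $2r$ around $x$, which has volume $2^d$, and let $x_1$ be the first coordinate of $x$. We define \emph{nodes}, which are finite sequences of points, together with two sets $A_w\subseteq U_w\subseteq\V$ for each node $w$. The empty sequence $\varnothing$ is a node, called the \emph{root}, and $U_\varnothing=A_\varnothing=\V$. If $w$ is a node and $x\in A_w$, then $wx$ is a node, and
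\begin{equation}\label{eq:sets}
 U_{wx}=U_w\setminus\{y\in A_w: y_1\ge x_1\},
 \qquad
 A_{wx}=U_{wx}\cap B(x).
\end{equation}
For a function $f$ from nodes to $[0,1]$, set
\[
 (Tf)(w)=\exp\Bigl(-\lambda\int_{A_w}f(wx)\dx\Bigr).
\]
The following identity is a version of the two integral identities of~\cite{MP-analytic}, which are continuous analogs of the recursion of Weitz~\cite{Weitz}.

\begin{restatable}{lemma}{reclemma}\label{lem:rec}
The function $p(w)=Z(U_w\setminus A_w)/Z(U_w)$ satisfies $p=Tp$. In particular, $\ln Z(\V)=\lambda\int_\V p(x)\dx$.
\end{restatable}

The operator $T$ has a direct probabilistic meaning. Draw a Poisson process of intensity $\lambda$ on $A_w$, and call the nodes $wx$, for $x$ in this process, the \emph{children} of $w$. If each child $u$ independently shows $1$ with probability $f(u)$ and $0$ otherwise, then $(Tf)(w)$ is the probability that all children show $0$. This suggests a way to toss a coin of bias $p(w)$: grow a random tree below $w$, and give a node the label $1$ exactly if all of its children have label $0$.

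This rule solves the game in which two players alternately move a token to a child and a player who cannot move loses. Label $1$ means that moving to the node wins. On a Galton--Watson tree with Poisson offspring, this game has no draws exactly if the mean offspring is at most $\e$. See Holroyd and Martin~\cite{HM}, and compare the leaf-removal process of Karp and Sipser~\cite{KS}. In our tree, each node other than the root has mean offspring at most $\lambda2^d<\e$.

\subsection{Evaluating the tree}

Building the whole tree down to a sufficient depth only gives the time bound $(|\V|/\varepsilon)^{\mathrm O(1/\delta)}$, in which the exponent of $1/\varepsilon$ depends on $\delta$. Instead, we grow the tree one level at a time and stop working below a node once its label is known.

\begin{definition}\label{def:coin}
Each node initially has the label $\und$ (\emph{undecided}). The procedure $\Refine(v)$ does nothing if $v$ is decided. Otherwise it performs two steps.
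\begin{enumerate}
 \item If this is the first call on $v$, \emph{expand} $v$, that is, draw its children using fresh randomness. If not, call $\Refine$ once on each child of $v$.
 \item If some child has label $1$, label $v$ with $0$. If all children have label $0$, in particular if there are none, label $v$ with $1$. Discard the children with label $0$.
\end{enumerate}
The procedure $\Coin(w)$ calls $\Refine(w)$ until $w$ is decided and returns its label.
\end{definition}

\begin{restatable}{lemma}{coinlemma}\label{lem:coin}
Suppose that $\lambda\le(1-\delta)\e/2^d$. For every $x\in\V$, the procedure $\Coin(x)$ returns $1$ with probability exactly $p(x)$ and uses $\mathrm O(\e^{12/\delta})$ operations in expectation.
\end{restatable}

The idea is that, after many rounds, a child is very unlikely to be undecided. The number of undecided children is therefore Poisson with a tiny mean. So a node that is still undecided usually has just one undecided child, and the surviving tree rarely branches except near its leaves.

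Games whose relevant moves form a small subtree also appear in~\cite{HM,Wastlund}. Recursive exact sampling of a single spin in a discrete system was developed by Anand and Jerrum~\cite{AJ}, and it is used for counting in~\cite{AFFGW,CCLZ}. The results closest to Lemma~\ref{lem:coin} are those of Davies and Tan~\cite{DT} and of Liu, Wang, Yin and Zhou~\cite{LWYZ}. They sample a hard-core spin in constant expected time below the tree threshold, by forming a local approximation and recursively sampling a correction to it. Our procedure never approximates a marginal. To our knowledge, its use for hard spheres and the cost bound in Lemma~\ref{lem:width} are new.

\subsection{Outlook}

Our argument simplifies the proof of Theorem~\ref{thm:main}. It does not give the mixing-time bounds that~\cite{FGKP} proves along the way, nor the larger fugacity ranges of~\cite{MP-ssm,GJMPPS}. It would be interesting to know whether an equally simple coin exists in the range of~\cite{GJMPPS}, and whether another order of exploration has cost polynomial in $1/\delta$.

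\section{Preliminaries}\label{sec:prelim}

We write $|U|$ for the volume of $U$. Constants in $\mathrm O(\cdot)$ depend only on $d$, and $\widetilde{\mathrm O}(L)$ means $\mathrm O(L\log^{\mathrm O(1)}L)$. From now on, we assume that $\lambda\le(1-\delta)\e/2^d$ and set $\kappa=\sqrt{1-\delta}$. Then
\begin{equation}\label{eq:kappa}
 1-\kappa\ge\delta/2
 \qquad\text{and}\qquad
 \lambda|A_w|\le\e\kappa^2\quad\text{for all }w\ne\varnothing .
\end{equation}
Note also that $Z$ is increasing in $U$ and that $1\le Z(U)\le\e^{\lambda|U|}$. For nodes of a fixed length, the conditions $y\in U_w$ and $y\in A_w$ are Borel in $(w,y)$. Hence all functions integrated below are measurable.

\subsection{Marked Poisson processes}

We use the marking theorem and Campbell's formula in the following form.

\begin{fact}[{\cite[Chapters 3 and 5]{Kingman}}]\label{fact:poisson}
Consider a Poisson process of intensity $\lambda$ on a bounded Borel set $A$. Give each of its points $x$ an independent random mark $\xi_x$, whose law depends measurably on $x$.
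\begin{enumerate}
 \item[(a)] The number of points with a mark in a measurable set $C$ is Poisson with mean $\lambda\int_A\Pr[\xi_x\in C]\dx$.
 \item[(b)] For disjoint $C$ and $C'$, the marked points with marks in $C$ are independent of those with marks in $C'$.
 \item[(c)] For measurable $h\ge0$, we have $\E\bigl[\sum_x h(\xi_x)\bigr]=\lambda\int_A\E[h(\xi_x)]\dx$.
\end{enumerate}
\end{fact}

\subsection{Operations}\label{sec:operations}

A \emph{cell} is a cube $z+[0,1)^d$ with $z\in\mathbb Z^d$. We first count \emph{operations} on exact points, and we pass to bits in Section~\ref{sec:approx}. An operation is a step of bookkeeping, a draw of a Poisson variable of mean $\lambda$, a draw of a uniform point in a cell, or a comparison of coordinates or distances. We assume that the binary digits of the input parameters can be read on demand.

To expand a node $w$, we cover $A_w$ by cells, place a Poisson number of uniform points in each cell, and keep the points that lie in $A_w$. For the root, we use $\lceil\ell\rceil^d=\mathrm O(|\V|)$ cells. For a node of length $k\ge1$ with last point $x$, we use the $\mathrm O(1)$ cells with $\|z-\lfloor x\rfloor\|_\infty\le\lceil2r\rceil$. Applying~\eqref{eq:sets} to the successive prefixes of $w$ decides membership in $A_w$ with $\mathrm O(k)$ comparisons. Thus, whatever happened earlier, expanding such a node takes $\mathrm O(k)$ operations in expectation.

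\section{The recursion}

\reclemma*

\begin{proof}
Fix $w$. For $t\in[0,\ell]$, let $U(t)=U_w\setminus\{y\in A_w:y_1\ge t\}$ and $F(t)=Z(U(t))$. Then $p(w)=F(0)/F(\ell)$ and $U_{wx}=U(x_1)$.

The configurations in $U(t)$ that avoid $A_w$ contribute $F(0)$ to $F(t)$. In any other configuration, let $x$ be the point with the largest first coordinate among its points in $A_w$. Outside a null set, this point is unique. Given $x$, the remaining points of a valid configuration range over the valid configurations in $U(x_1)\setminus B(x)=U_{wx}\setminus A_{wx}$. In a $k$-tuple, $x$ has $k$ possible positions, and $k\cdot\lambda^k/k!=\lambda\cdot\lambda^{k-1}/(k-1)!$. Summing over $k$ gives
\[
 F(t)-F(0)
 =\lambda\int_{\{x\in A_w:\,x_1<t\}}Z(U_{wx}\setminus A_{wx})\dx
 =\lambda\int_{\{x\in A_w:\,x_1<t\}}F(x_1)\,p(wx)\dx .
\]
By Fubini's theorem, the right side equals $\int_0^tF(s)g(s)\,\mathrm ds$, where $g(x_1)$ is obtained from $\lambda\mathbf 1_{A_w}(x)\,p(wx)$ by integrating out $x_2,\dots,x_d$. Both $F$ and $g$ are bounded, and $F\ge1$. So $\ln F$ is Lipschitz and has derivative $g$ almost everywhere. Therefore
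\[
 -\ln p(w)=\int_0^\ell g(s)\,\mathrm ds=\lambda\int_{A_w}p(wx)\dx .
\]
The second claim is the case $w=\varnothing$, since $p(\varnothing)=1/Z(\V)$.
\end{proof}

\section{Analysis of the coin}

For the analysis, imagine that the whole tree is drawn in advance and that expanding a node only reveals its children. Let $\sigma_k(v)$ be the label that $v$ would have after $k$ calls of $\Refine(v)$. It depends only on the subtree of $v$. We have $\sigma_0(v)=\und$ and
\begin{equation}\label{eq:labels}
 \sigma_{k+1}(v)=
 \begin{cases}
  0&\text{if $\sigma_k(u)=1$ for some child $u$ of $v$,}\\
  1&\text{if $\sigma_k(u)=0$ for all children $u$ of $v$,}\\
  \und&\text{otherwise.}
 \end{cases}
\end{equation}
Indeed, until $v$ is decided, each call except the first is passed on to its undecided children. Once $v$ is decided, the children responsible keep their labels, so~\eqref{eq:labels} remains true. Discarding children with label $0$ does not affect the rule.

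Define
\[
 a_k(w)=\Pr[\sigma_k(w)=1],\qquad
 b_k(w)=\Pr[\sigma_k(w)\ne0],\qquad
 q_k(w)=b_k(w)-a_k(w).
\]
Thus $q_k(w)$ is the probability that $w$ is undecided after $k$ calls. Mark each child of $w$ with its subtree. Then~\eqref{eq:labels} and Fact~\ref{fact:poisson}(a) give
\begin{equation}\label{eq:ab}
 a_0=0,\qquad b_0=1,\qquad a_{k+1}=Tb_k,\qquad b_{k+1}=Ta_k .
\end{equation}

\subsection{Bounding the probability of remaining undecided}

The operator $T$ becomes a contraction after taking square roots. We take this change of variables from Michelen and Perkins~\cite{MP-cc,MP-ssm}.

\begin{lemma}\label{lem:decay}
For all $w\ne\varnothing$ and $k\ge0$, we have $a_k(w)\le p(w)\le b_k(w)$ and $q_k(w)\le2\kappa^k$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:ab} by induction, because $T$ reverses inequalities and $Tp=p$.

For the second, we show by induction that $\sqrt{b_k}-\sqrt{a_k}\le\kappa^k$ at all nodes other than the root. This holds for $k=0$. Fix $w\ne\varnothing$, and write $\|f\|=\bigl(\lambda\int_{A_w}f(wx)^2\dx\bigr)^{1/2}$. The function $\varphi(t)=\e^{-t^2/2}$ satisfies $|\varphi'|\le\e^{-1/2}$, and $\sqrt{(Tf)(w)}=\varphi(\|\sqrt f\|)$. By the triangle inequality and~\eqref{eq:kappa},
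\begin{align*}
 \sqrt{b_{k+1}(w)}-\sqrt{a_{k+1}(w)}
 &=\varphi\bigl(\|\sqrt{a_k}\|\bigr)-\varphi\bigl(\|\sqrt{b_k}\|\bigr)\\
 &\le\e^{-1/2}\bigl\|\sqrt{b_k}-\sqrt{a_k}\bigr\|
 \le\sqrt{\lambda|A_w|/\e}\;\kappa^k\le\kappa^{k+1}.
\end{align*}
This completes the induction. The claim follows since $\sqrt{b_k}+\sqrt{a_k}\le2$.
\end{proof}

\subsection{Bounding the number of expanded nodes}

Let $W_k(w)$ be the number of nodes expanded during call number $k+1$ of $\Refine(w)$, and let $n_k(w)=\E[W_k(w)]$. Note that $W_k(w)=0$ unless $\sigma_k(w)=\und$. The next lemma says that, even conditioned on $w$ being undecided, a call expands only a bounded number of nodes on average.

\begin{lemma}\label{lem:width}
For all $w\ne\varnothing$ and $k\ge0$, we have $n_k(w)\le\e^{11/\delta}q_k(w)$.
\end{lemma}

\begin{proof}
By Definition~\ref{def:coin} and~\eqref{eq:labels}, with $u$ ranging over the children of $w$,
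\[
 W_{k+1}(w)=\mathbf 1\{\text{no $u$ has }\sigma_k(u)=1\}\cdot\sum_{u:\ \sigma_k(u)=\und}W_k(u).
\]
The two factors involve disjoint sets of marks, so they are independent by Fact~\ref{fact:poisson}(b). With Fact~\ref{fact:poisson}(c), we obtain
\begin{equation}\label{eq:width}
 n_{k+1}(w)=b_{k+1}(w)\cdot\lambda\int_{A_w}n_k(wx)\dx .
\end{equation}

Let $M_k=\exp\bigl(2\e\sum_{j=0}^{k-1}\kappa^j\bigr)$. By~\eqref{eq:kappa}, $M_k\le\e^{4\e/\delta}\le\e^{11/\delta}$. We show by induction that $n_k\le M_kq_k$ at all nodes other than the root. For $k=0$, both sides equal $1$. For the step, let
\[
 \mu=\lambda\int_{A_w}q_k(wx)\dx
\]
be the expected number of undecided children. Lemma~\ref{lem:decay} and~\eqref{eq:kappa} give $\mu\le2\e\kappa^k$, and~\eqref{eq:ab} gives $a_{k+1}(w)=\e^{-\mu}b_{k+1}(w)$. Hence, by~\eqref{eq:width},
\[
 n_{k+1}(w)\le M_k\,b_{k+1}(w)\,\mu
 \le M_k\,b_{k+1}(w)(\e^\mu-1)
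 =M_k\,\e^\mu q_{k+1}(w)
 \le M_{k+1}\,q_{k+1}(w).\qedhere
\]
\end{proof}

Together, the two bounds give the result on the coin.

\coinlemma*

\begin{proof}
By Lemma~\ref{lem:decay}, $\Coin(x)$ halts almost surely and returns $1$ with probability $\lim_k a_k(x)=p(x)$.

Between calls, an expanded undecided node has at least one remaining child, and all of its remaining children are undecided. So every node visited in call number $k+1$ lies on a path from $x$ to one of the $W_k(x)$ nodes expanded in that call. These nodes have length $k+1$. By Section~\ref{sec:operations}, the expected cost of the call is $\mathrm O((k+1)\,n_k(x))$. By Lemmas~\ref{lem:decay} and~\ref{lem:width},
\[
 \sum_{k\ge0}(k+1)\,n_k(x)
 \le\frac{2\e^{11/\delta}}{(1-\kappa)^2}
 \le\frac{8\e^{11/\delta}}{\delta^2}
 \le8\e^{12/\delta}.\qedhere
\]
\end{proof}

\section{Approximating the partition function}\label{sec:approx}

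\mainthm*

\begin{proof}
\textbf{The estimator.}
In one \emph{trial}, we expand the root, run $\Coin$ on each of its children, and count how many return $1$. By Fact~\ref{fact:poisson}(a) and Lemmas~\ref{lem:rec} and~\ref{lem:coin}, this count is Poisson with mean
\[
 \lambda\int_\V p(x)\dx=\ln Z(\V).
\]
Its variance is therefore at most $\lambda|\V|\le2|\V|$. Let $Y$ be the average of $N=\lceil384|\V|/\varepsilon^2\rceil$ independent trials. By Chebyshev's inequality,
\[
 \Pr\bigl[\,|Y-\ln Z(\V)|>\varepsilon/4\,\bigr]\le\frac{32|\V|}{N\varepsilon^2}\le\frac1{12}.
\]
We output $\e^Y$, computed to within a factor of $\e^{\pm\varepsilon/4}$. Outside the event above, the ratio of the output to $Z(\V)$ lies in $[\e^{-\varepsilon/2},\e^{\varepsilon/2}]\subseteq[1-\varepsilon,1+\varepsilon]$.

By Lemma~\ref{lem:coin} and Fact~\ref{fact:poisson}(c), a trial takes $\mathrm O(\e^{12/\delta}|\V|)$ operations in expectation. We abort after a total of $L=\Theta(\e^{12/\delta}|\V|^2\varepsilon^{-2})$ operations. If the constant is large enough, Markov's inequality bounds the probability of aborting by $1/12$.

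\medskip\noindent\textbf{Finite precision.}
We now keep only the first $m$ binary digits of the fractional part of each coordinate. These digits are fair random bits. We also round $\ell$ and $2r$ to $m$ binary places. We draw each Poisson variable to within total variation distance $2^{-m}$ by inverting its distribution function, which takes $m^{\mathrm O(1)}$ bit operations.

Couple this run with the exact one. The choice of cells depends only on integer parts, which are unchanged. Hence the runs agree unless a Poisson draw differs or, in the exact run, a newly drawn point lies within distance $\mathrm O(2^{-m})$ of one of the following surfaces:
\begin{itemize}
 \item the boundary of $\V$;
 \item the hyperplane $\{y:y_1=x_1\}$ or the sphere $\partial B(x)$, for an earlier point $x$.
\end{itemize}
Given the past, a new point is uniform in a cell. So it is that close to any one of these surfaces with probability $\mathrm O(2^{-m})$. There are at most $L$ draws, and thus the runs differ with probability $\mathrm O(L^22^{-m})$. For a suitable $m=\mathrm O(\log L)$, this is at most $1/12$.

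The total failure probability is at most $3\cdot\frac1{12}=\frac14$. Each operation now costs $(\log L)^{\mathrm O(1)}$ bit operations, and so does computing the output in floating-point form. This proves the bound $\widetilde{\mathrm O}(L)$.

\medskip\noindent\textbf{The polynomial bound.}
If $|\V|\ge2$, then $\e^{1/\delta}\le|\V|^{2/\delta^2}$, so $L$ is polynomial in $|\V|^{1/\delta^2}$ and $1/\varepsilon$. If $|\V|<2$, no tree is needed. A Poisson process of intensity $\lambda$ on $\V$ is valid with probability $\e^{-\lambda|\V|}Z(\V)\ge\e^{-4}$. By Chebyshev's inequality, $\mathrm O(\varepsilon^{-2})$ independent samples estimate this probability to within a factor of $\e^{\pm\varepsilon/4}$, with failure probability at most $1/12$. Multiplying by $\e^{\lambda|\V|}$, and aborting and rounding as above, gives the approximation in time $\widetilde{\mathrm O}(\varepsilon^{-2})$, independently of $\delta$.
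\end{proof}

\end{document}
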